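\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Abstract representations of unitary groups]{On abstract representations of quasi-split special unitary groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Rapinchuk and Ruiter: in characteristic zero, abstract representations of even-dimensional quasi-split special unitary groups have the standard description conjectured by Borel and Tits. The proof also removes their assumption that the Zariski closure of the image has commutative unipotent radical. It rests on factoring the generic point of the group into elementary matrices, and uses no Steinberg groups or central extensions.
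\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

This paper gives a new proof of the main result of Rapinchuk and Ruiter \cite{RR} on abstract representations of special unitary groups. That result, which we establish in a stronger form as Theorem~\ref{T-Main}, is a case of a conjecture of Borel and Tits \cite[8.19]{BT}. To state the conjecture, write $G^+$ for the subgroup of $G(k)$ that the rational points of the unipotent radicals of parabolic $k$-subgroups generate.

\medskip

\noindent (BT) \ \ \parbox{0.88\textwidth}{Suppose $\rho\colon G(k)\to G'(k')$ is a homomorphism between the groups of points of algebraic groups over infinite fields, with $\rho(G^+)$ Zariski-dense. Then $\rho$ is the composite of the map $G(k)\to G(A)$ induced by a ring homomorphism from $k$ to some finite-dimensional commutative $k'$-algebra $A$, and a $k'$-morphism from the Weil restriction $R_{A/k'}(G_A)$ to $G'$.}

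\medskip

\noindent Such a factorization is called a \emph{standard description} of $\rho$.

In characteristic $0$, Lifschitz and A.~Rapinchuk \cite{LR} treated Chevalley groups when the target has commutative unipotent radical. I.~Rapinchuk \cite{IR} removed this restriction for Chevalley groups of rank $\ge 2$, using algebraic rings (following Kassabov and Sapir \cite{KS}) and computations of $K_2$. He then handled the groups $\mathbf{SL}_{n,D}$ with $n\ge3$ in \cite{IR1}; see \cite{IR2} for a survey. The proof in \cite{RR}, the only one we know for unitary groups, follows the same plan. It takes the algebraic ring of \cite{IR}, lifts $\rho$ to a generalized Steinberg group, invokes Stavrova's centrality theorem \cite{Stav}, and descends by means of Levi decompositions. The last step requires a commutative unipotent radical.

Our setting is the following. Let $L=k(\sqrt d)$ be a quadratic extension of a field $k$ of characteristic $0$. For a $k$-algebra $R$, put $R_L=R\otimes_kL$, denote by $z\mapsto\ov z$ the conjugation of $R_L$ over $R$, and by $g^*$ the conjugate transpose of a matrix $g$ over $R_L$. Let $h$ be a nondegenerate hermitian or skew-hermitian form of Witt index $n$ on $L^{2n}$. Scaling $h$ by $\sqrt d$ does not change $G=\SU_{2n}(L,h)$, so we may take $h$ skew-hermitian. In a suitable basis we then have
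\[
G(R)=\{g\in\SL_{2n}(R_L)\mid g^*Jg=J\},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where the blocks have size $n\times n$. If $R$ is an $L$-algebra, then $R_L\simeq R\times R$, and the first projection identifies $G(R)$ with $\SL_{2n}(R)$. Thus $G_L\simeq\SL_{2n}$.

\begin{theorem}\label{T-Main}
Let $G=\SU_{2n}(L,h)$ be as above, with $n\ge1$. Let $\rho\colon G(k)\to\GL_m(K)$ be an abstract representation over an algebraically closed field $K$ of characteristic $0$, and let $H$ be the Zariski closure of its image. Then there are a finite-dimensional commutative $K$-algebra $A$, a ring homomorphism $f\colon k\to A$ with Zariski-dense image, and a morphism of algebraic $K$-groups $\sigma\colon G(A)\to H$ such that
\[
\rho=\sigma\circ F,
\]
where $F\colon G(k)\to G(A)$ is induced by $f$. Moreover, $\sigma$ is surjective and $H$ is connected.
\end{theorem}

\noindent (The theorem of \cite{RR} assumes in addition that $n\ge2$ and that $R_u(H)$ is commutative.)

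\medskip

The idea of the proof is as follows. Taking logarithms shows that $\rho$ is polynomial in $f(t)$ along each elementary one-parameter subgroup $x(t)$, for a suitable $f\colon k\to A$. Gaussian elimination over the function field of $G$ expresses a general element $g$ as one fixed word in these subgroups, with parameters that are rational functions of $g$. Substituting gives a formula for $\sigma$ on an open subset of $G(A)$, and its translates define $\sigma$ everywhere. No relations need to be checked: multiplicativity is a closed condition, and it holds on the dense subgroup $F(G(k))$.

Several of the ingredients are classical, although we prove them here. Showing that unipotent elements have unipotent images, recovering multiplication from the action of a torus, and extending a map from a dense open set all go back at least to \cite{BT}. Logarithms of the images of elementary matrices appear in Steinberg's work \cite{St2}. Attaching a ring to the image of a root subgroup is the idea of \cite{KS} and \cite{IR}, and the generic point is a familiar tool in the Kneser--Tits problem (see \cite{Gille}). Our contribution is to let the factorization of the generic point replace the Steinberg group.

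We obtain this factorization in \S\ref{S-Generic}, construct $A$ and $f$ in \S\ref{S-Algebra}, and construct $\sigma$ in \S\ref{S-Extension}.

\medskip

\noindent{\sc Notations and conventions:} Algebras are commutative with identity. The zero algebra is allowed; it arises only for trivial $\rho$. We write $1$ for an identity matrix and $\epsilon_{ij}$ for the matrix units. Topological terms refer to the Zariski topology.

\section{Elementary elements and the generic point}\label{S-Generic}

Let $R$ be a $k$-algebra. For $X=X^*\in\M_n(R_L)$, and for $a\in\GL_n(R_L)$ with $\det a\in R$, the matrices
\[
u^+(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad
u^-(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix},\qquad
\mu(a)=\begin{pmatrix}a&0\\0&(a^*)^{-1}\end{pmatrix}
\]
lie in $G(R)$. Fix a $k$-basis $\mathcal B$ of the space of hermitian matrices in $\M_n(L)$. Let $\X$ be the finite set consisting of the following $k$-homomorphisms $\mathbb G_a\to G$:
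\[
t\mapsto u^{\pm}(tX)\quad(X\in\mathcal B),\qquad\qquad
t\mapsto\mu(1+t\theta\epsilon_{ij})\quad(i\ne j,\ \theta\in\{1,\sqrt d\}).
\]
We call the elements $x(t)$, for $x\in\X$ and $t\in R$, \emph{elementary}. For every $x\in\X$ and $s\in k^\times$, there is $\gamma\in G(k)$ such that
\begin{equation}\label{E-Scale}
\gamma\,x(t)\,\gamma^{-1}=x(s^2t)\qquad\text{for all }t\in k.
\end{equation}
Indeed, take $\gamma=\mu(s^{\pm1}\cdot1)$ for the first type and $\gamma=\mu(1+(s^2-1)\epsilon_{ii})$ for the second.

\begin{lemma}\label{L-Gauss}
Let $E\supset k$ be a field such that $E_L$ is a field. If the upper left $n\times n$ block of $g\in G(E)$ is invertible, then $g$ is a product of elementary elements of $G(E)$.
\end{lemma}

\begin{proof}
For $g=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$, the equation $g^*Jg=J$ reads
\[
a^*c=c^*a,\qquad a^*e-c^*b=1,\qquad b^*e=e^*b.
\]
Every $u^\pm(X)$ is a product of elementary elements, since $\mathcal B$ spans the hermitian matrices in $\M_n(E_L)$ over $E$. By the first equation, $ca^{-1}$ is hermitian, so after multiplying $g$ on the left by $u^-(-ca^{-1})$ we may assume $c=0$. The other two equations now say that $e=(a^*)^{-1}$ and that $a^{-1}b$ is hermitian. Moreover, $\det g=1$ gives $\det a\in E$. Thus $g=\mu(a)u^+(a^{-1}b)$, and it remains to treat $\mu(a)$.

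Write $a=a_1D$ with $a_1\in\SL_n(E_L)$ and $D=\diag(\det a,1,\dots,1)$. Since $E_L$ is a field, $a_1$ is a product of matrices $1+z\epsilon_{ij}$ with $i\neq j$ and $z\in E+E\sqrt d$. Hence $\mu(a_1)$ is a product of elementary elements. Finally, $D$ is hermitian and $\mu(D)=w(D)w(-1)$, where for an invertible hermitian $X$ we put
\[
w(X)=u^+(X)\,u^-(-X^{-1})\,u^+(X)=\begin{pmatrix}0&X\\-X^{-1}&0\end{pmatrix}.\qedhere
\]
\end{proof}

Applying the lemma to the generic point, we obtain a factorization valid over all $k$-algebras at once. Let $k[G]$ be the coordinate ring of $G$.

\begin{proposition}\label{P-Word}
There exist $x_1,\dots,x_r\in\X$ and $p_1,\dots,p_r,q\in k[G]$, with $q\ne0$, such that for every $k$-algebra $R$ and every $g\in G(R)$ with $q(g)\in R^\times$,
\begin{equation}\label{E-Word}
g=x_1\!\left(\frac{p_1(g)}{q(g)}\right)\cdots x_r\!\left(\frac{p_r(g)}{q(g)}\right).
\end{equation}
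\end{proposition}

\begin{proof}
The ring $k[G]_L\simeq L[\SL_{2n}]$ is a domain, and hence so is $k[G]$. Let $E$ be the fraction field of $k[G]$. Then $E_L$ is a domain of dimension $2$ over $E$, so it is a field.

Let $\xi\in G(k[G])\subset G(E)$ be the generic point, that is, the point given by the identity map of $k[G]$. The determinant of its upper left block is nonzero, since it specializes to $1$ at the identity of $G$. By Lemma~\ref{L-Gauss},
\[
\xi=x_1(p_1/q)\cdots x_r(p_r/q)
\]
for some $x_i\in\X$ and some fractions $p_i/q\in E$ with a common denominator. This is an equality in $G(k[G][1/q])$, because $k[G][1/q]\subset E$. A point $g\in G(R)$ with $q(g)\in R^\times$ defines a homomorphism $k[G][1/q]\to R$ that carries $\xi$ to $g$, and applying it gives \eqref{E-Word}.
\end{proof}

We fix $x_i$, $p_i$ and $q$ for the rest of the paper.

\begin{corollary}\label{C-Gen}
The function $q$ does not vanish identically on $G(k)$, and $G(k)$ is generated by its elementary elements.
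\end{corollary}

\begin{proof}
Let $g\in G(k)$. The function $\phi(y)=q(y)q(gy)$ is a nonzero element of the domain $k[G]$. The polynomial $\phi(x_1(T_1)\cdots x_r(T_r))\in k[T_1,\dots,T_r]$ is nonzero, since its value at $T_i=p_i/q$ is $\phi(\xi)=\phi$. As $k$ is infinite, it follows that $\phi(y)\ne0$ for some $y\in G(k)$. Then $q(y)\neq0$, and \eqref{E-Word} applies to both factors in $g=(gy)y^{-1}$.
\end{proof}

\section{Constructing the algebra $A$}\label{S-Algebra}

From now on, $\rho\colon G(k)\to\GL_m(K)$ is as in Theorem~\ref{T-Main}. This section uses only the relation \eqref{E-Scale}.

\begin{lemma}\label{L-Unip}
For all $x\in\X$ and $t\in k$, the matrix $\rho(x(t))$ is unipotent.
\end{lemma}

\begin{proof}
By \eqref{E-Scale} with $s=2$, the matrix $\rho(x(t))$ is conjugate to its fourth power. So $z\mapsto z^4$ permutes its eigenvalues, of which there are at most $m$. Each eigenvalue therefore satisfies $z^N=1$, where $N=4^{m!}-1$. Since $N$ does not depend on $t$, all eigenvalues of $\rho(x(t))=\rho(x(t/N))^N$ equal $1$.
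\end{proof}

\begin{proposition}\label{P-Algebra}
There exist a finite-dimensional $K$-algebra $A$, a ring homomorphism $f\colon k\to A$ with dense image, and polynomial maps $\psi_x\colon A\to\M_m(K)$, for $x\in\X$, such that
\[
\rho(x(t))=\psi_x(f(t))\qquad\text{for all }t\in k.
\]
\end{proposition}

\begin{proof}
For fixed $x$, the matrices $\rho(x(t))$ are unipotent and commute with one another. Hence the map $t\mapsto\log\rho(x(t))$ is additive, and so $\Q$-linear. Extend it to a $K$-linear map
\[
\lambda_x\colon B\to\M_m(K),\qquad\text{where }B=k\otimes_\Q K.
\]
With $s$ and $\gamma$ as in \eqref{E-Scale}, we have
\[
\lambda_x\big((s^2\otimes1)\,b\big)=\rho(\gamma)\,\lambda_x(b)\,\rho(\gamma)^{-1}
\]
for $b=t\otimes1$, and hence for all $b\in B$ by linearity. So the $K$-subspace $\ker\lambda_x$ is stable under multiplication by all the elements $s^2\otimes1$. These span $B$ over $K$, because $4t=(t+1)^2-(t-1)^2$. Thus $\ker\lambda_x$ is an ideal of $B$, of codimension at most $m^2$.

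Let $A=B/\bigcap_{x\in\X}\ker\lambda_x$, which is finite-dimensional since $\X$ is finite, and let $f(t)$ be the class of $t\otimes1$. Each $\lambda_x$ factors through $A$, and
\[
\psi_x(b)=\sum_{j=0}^{m-1}\frac{\lambda_x(b)^j}{j!}
\]
satisfies $\psi_x(f(t))=\exp\log\rho(x(t))=\rho(x(t))$. Finally, $f(k)$ is a $\Q$-subspace that spans $A$ over $K$. It therefore contains the $\Q$-span of a $K$-basis of $A$, which is dense.
\end{proof}

\section{Extending $\rho$ to $G(A)$ and completing the proof}\label{S-Extension}

Let $A$, $f$ and $\psi_x$ be as in Proposition~\ref{P-Algebra}. If $A=0$, then $\rho(x(t))=\rho(x(0))=1$ for all $x$ and $t$. In that case $\rho$ is trivial by Corollary~\ref{C-Gen}, and the theorem is clear. So assume $A\ne0$, and regard $A$ as a $k$-algebra through $f$.

The group $G(A)$ is defined by polynomial equations in the finite-dimensional $K$-vector space $\M_{2n}(A_L)$. This is its structure of an algebraic $K$-group given by restriction of scalars. Each $x\in\X$ gives a regular map $A\to G(A)$, and each element of $k[G]$ gives a regular map $G(A)\to A$. By Cramer's rule applied to multiplication operators, $A^\times$ is open in $A$ and inversion is regular on it. Consequently, the set
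\[
\Omega=\{y\in G(A)\mid q(y)\in A^\times\}
\]
is open. For $g\in G(k)$ we have $q(F(g))=f(q(g))$, so $F(g)\in\Omega$ if and only if $q(g)\ne0$. In particular, $\Omega$ is nonempty by Corollary~\ref{C-Gen}.

\begin{lemma}\label{L-Dense}
The group $G(A)$ is connected, and $\Gamma=F(G(k))$ is dense in it.
\end{lemma}

\begin{proof}
The algebra $A$ is a finite product of local algebras, each with residue field $K$ and nilpotent maximal ideal. By the binomial series, every unit of $A$ is a square. Applying this to $f(d)$, we extend $f$ to $L$, whence $G(A)\simeq\SL_{2n}(A)$ as algebraic groups. Row reduction over the local factors shows that $\SL_{2n}(A)$ is generated by the connected subgroups $1+A\epsilon_{ij}$, $i\ne j$. So $G(A)$ is connected, and hence irreducible.

For each $x\in\X$, the closed subgroup $\ov\Gamma$ contains $x(f(k))$, and therefore $x(A)$. By \eqref{E-Word} with $R=A$, it contains the nonempty open set $\Omega$. Thus $\ov\Gamma=G(A)$.
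\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Define a regular map $\psi\colon\Omega\to\M_m(K)$ by
\[
\psi(y)=\psi_{x_1}\!\left(\frac{p_1(y)}{q(y)}\right)\cdots\psi_{x_r}\!\left(\frac{p_r(y)}{q(y)}\right).
\]
Applying $\rho$ to \eqref{E-Word} with $R=k$ and using Proposition~\ref{P-Algebra}, we obtain
\begin{equation}\label{E-Agree}
\psi(F(g))=\rho(g)\qquad\text{whenever }g\in G(k)\text{ and }F(g)\in\Omega.
\end{equation}

The open sets $\Omega_\gamma=F(\gamma)\Omega$, for $\gamma\in G(k)$, cover $G(A)$. Indeed, for any $y\in G(A)$, the nonempty open set $y\Omega^{-1}$ meets $\Gamma$ by Lemma~\ref{L-Dense}. On $\Omega_\gamma$, consider the regular map
\[
\sigma_\gamma(y)=\rho(\gamma)\,\psi\big(F(\gamma)^{-1}y\big).
\]
If $F(g)\in\Omega_\gamma$, then \eqref{E-Agree} gives $\sigma_\gamma(F(g))=\rho(\gamma)\rho(\gamma^{-1}g)=\rho(g)$. So $\sigma_\gamma$ and $\sigma_{\gamma'}$ agree on $\Gamma\cap\Omega_\gamma\cap\Omega_{\gamma'}$, and by density on all of $\Omega_\gamma\cap\Omega_{\gamma'}$. The maps $\sigma_\gamma$ therefore glue to a regular map $\sigma\colon G(A)\to\M_m(K)$ with $\sigma\circ F=\rho$.

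The identity $\sigma(yy')=\sigma(y)\sigma(y')$ holds on the dense set $\Gamma\times\Gamma$, and hence everywhere. As $\sigma(1)=1$, we conclude that $\sigma$ is a morphism of algebraic groups $G(A)\to\GL_m(K)$. Its image is closed and connected, and contains $\sigma(\Gamma)=\rho(G(k))$ as a dense subset. So the image is $H$, and $H$ is connected.
\end{proof}

\begin{remark}
The same argument proves Theorem~\ref{T-Main} for every simply connected semisimple quasi-split $k$-group $G$, if one is willing to quote standard results. Besides the integrality of $k[G]$, we used only three facts:
\begin{enumerate}
\item there is a finite set $\X$ of $k$-homomorphisms $\mathbb G_a\to G$ satisfying \eqref{E-Scale};
\item the generic point of $G$ is a product of elements $x(t)$ with $x\in\X$ and $t\in k(G)$;
\item $G(A)$ is connected.
\end{enumerate}
Let $U^\pm$ be the unipotent radicals of two opposite Borel $k$-subgroups. Take for $\X$ the maps $t\mapsto\exp(tX)$, with $X$ running through $k$-bases of $\mathrm{Lie}(U^\pm)$ adapted to the lower central series. By the Jacobson--Morozov theorem, each of these maps extends to a $k$-homomorphism $\SL_2\to G$, which gives (1). For any field $E\supset k$, the subgroups $x(E)$ generate $U^+(E)$ and $U^-(E)$. These two groups generate $G(E)$ because $G$ is simply connected and quasi-split (\cite[Lemma 64]{St1}; see also \cite{Gille}), which gives (2). Finally, (3) holds because the Weil restriction along a finite algebra of a smooth affine group with connected fibers is connected \cite[Proposition A.5.9]{CGP}.
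\end{remark}

\end{document}
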